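\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand*{\eps}{\varepsilon}
\newcommand*{\cA}{\mathcal A}
\newcommand*{\cF}{\mathcal F}
\newcommand*{\cG}{\mathcal G}
\newcommand*{\cH}{\mathcal H}
\newcommand*{\cK}{\mathcal K}
\newcommand*{\cR}{\mathcal R}
\newcommand*{\cS}{\mathcal S}
\newcommand*{\cT}{\mathcal T}
\newcommand*{\bbN}{\mathbb N}
\newcommand*{\bbR}{\mathbb R}
\newcommand*{\bbW}{\mathbb W}
\newcommand*{\EE}{\mathsf E}
\newcommand*{\PP}{\mathsf P}
\newcommand*{\QQ}{\mathsf Q}
\DeclareMathOperator{\Law}{Law}
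\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Processes embedded in a Markov process]{Processes that can be embedded\\in a Markov process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the time changes of an arbitrary Borel right process, with no assumption of transience. The result contains the theorem of Gushchin and Urusov for a geometric Brownian motion and that of Monroe for a linear Brownian motion, and it represents the given process pathwise, together with its filtration. As an application we describe all finite time changes of a planar Brownian motion. We also construct a time change whose mean is least at all times simultaneously, and we show that the general criterion cannot be reduced to the natural filtration.
\end{abstract}

\maketitle

%=======
\section{Introduction and Main Results}
\label{sec:i}
Call two processes equivalent if their finite-dimensional distributions agree. Up to equivalence, the finite time changes of a linear Brownian motion $B$ are the semimartingales (Monroe~\cite{Monroe:78}). The $[0,\infty]$-valued time changes of $(e^{B_t-t/2})$ are the nonnegative supermartingales with initial mean at most one (Gushchin and Urusov~\cite[Theorem~1.1]{GU:16}). We solve the same problem for every Borel right process.

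Let $E$ be a Borel subset of a compact metric space with metric $d\le1$. Let $\bbW$ be the space of right-continuous paths $[0,\infty)\to E$, with the $\sigma$-field generated by the coordinates $Z_t$. We are given laws $\PP^x$ on $\bbW$, Borel in $x\in E$, under which $Z$ starts at $x$ and is strong Markov for its right-continuous natural filtration. A cemetery, if there is one, is a point of~$E$. We write $(P_t)$ for the semigroup, $(U^\lambda)$ for the resolvent and $U=U^0$, and we fix an initial law~$\mu$.

A \emph{copy of $Z$} on a filtered space $(\Omega,\cF,(\cF_t),\PP)$ is a right-continuous $(\cF_t)$-Markov process with this semigroup and initial law. It is again denoted by~$Z$. A \emph{time change} is a nondecreasing right-continuous family $(T_s)_{s\ge0}$ of stopping times. The filtrations in our theorems satisfy the usual conditions (natural filtrations are augmented accordingly), and $\cF_\infty=\cF$.

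Throughout, $X=(X_s)_{s\ge0}$ is a right-continuous adapted $E$-valued process on a filtered space $(\Omega',\cG,(\cG_s),\QQ)$. For $\alpha>0$, let $\cS_\alpha$ be the set of Borel functions $f\colon E\to[0,1]$ such that
\[
P_tf\le f+\alpha t\quad(t\ge0),\qquad \lim_{t\downarrow0}P_tf=f\quad\text{pointwise}.
\]
For $f$ in the domain of the generator $\mathcal L$, this says that $0\le f\le1$ and $\mathcal Lf\le\alpha$.

\begin{definition}
\label{def:i1}
We call $X$ a \emph{$Z$-semimartingale} if there are finite predictable increasing processes $A^\alpha$, $\alpha>0$, with $A^\alpha_0=0$, such that
\begin{enumerate}[(a)]
\item $f(X)-A^\alpha$ is a local supermartingale for every $f\in\cS_\alpha$;
\item $A^\alpha_s\to0$ in probability as $\alpha\downarrow0$, for every $s$;
\item $\sup_{f\in\cS_\alpha}(\EE f(X_0)-\mu f)\to0$ as $\alpha\downarrow0$.
\end{enumerate}
\end{definition}

\begin{definition}
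\label{def:i2}
A \emph{representation} of $X$ is an extension $(\Omega,\cF,\PP)$ of $(\Omega',\cG,\QQ)$ carrying a filtration $(\cF_t)$, a copy of $Z$ and a time change $(T_s)$ such that
\begin{enumerate}[(a)]
\item a.s. $X_s=Z_{T_s}$ for all $s$, and $\cG_s\subset\cF_{T_s}$ for all $s$;
\item for each $s$, the pair $\big((T_r)_{r\le s},Z_{\cdot\wedge T_s}\big)$ is conditionally independent of $\cG$ given~$\cG_s$.
\end{enumerate}
It is \emph{finite} if all $T_s$ are a.s. finite.
\end{definition}

Condition (b) says that the part of $Z$ used up to time $s$ gives no new information about the future of the original space.

\begin{theorem}
\label{th:i1}
Let $Z$ be any Borel right process.

(i) The process $X$ has a finite representation if and only if it is a $Z$-semimartingale.

(ii) A right-continuous process is equivalent to a finite time change of $Z$ if and only if it is equivalent to a $Z$-semimartingale.
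\end{theorem}

Part (ii) follows from (i), because a time-changed process $(Z_{T_s})$, taken with the filtration $(\cF_{T_s})$, is represented on its own space.

For transient processes one may allow infinite times, and the processes $A^\alpha$ disappear. We call $Z$ \emph{transient} if there are a trap $\partial\in E$ and a bounded Borel function $q$ with $q(\partial)=0$, $q>0$ elsewhere, and $Uq$ bounded. The trap may be adjoined to the state space and need not be reached. We then put $Z_\infty=\partial$.

\begin{theorem}
\label{th:i2}
Let $Z$ be transient. The following are equivalent.
\begin{enumerate}[(a)]
\item $X$ has a representation with a $[0,\infty]$-valued time change.
\item Every bounded Borel excessive function $f$ with $f(\partial)=0$ satisfies
\begin{equation}
\label{eq:i1}
\EE f(X_0)\le\mu f,\qquad \EE(f(X_s)|\cG_r)\le f(X_r)\quad(r<s).
\end{equation}
\item Condition \eqref{eq:i1} holds for all $f=Ug$ with $g$ Borel and $0\le g\le q$.
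\end{enumerate}
In particular, $X$ is equivalent to a $[0,\infty]$-valued time change of $Z$ if and only if (b) holds in its natural filtration.
\end{theorem}

For a geometric Brownian motion, Theorem~\ref{th:i2} is the theorem of~\cite{GU:16}, with equality in law strengthened to a representation. Theorem~\ref{th:i1} strengthens Monroe's theorem in the same way. Both deductions are given in Section~\ref{sec:b}.

Besides these two papers, the closest work is that of Falkner~\cite{Falkner:81}. He characterises the processes that can be embedded in a $d$-dimensional Brownian motion by \emph{standard} stopping times. For $d\ge3$ standardness is no restriction, so this case of Theorem~\ref{th:i2}, as a statement about laws, is his. For $d\le2$ it is a real restriction. Minimal embeddings of processes on the line are studied in \cite{Monroe:72} and~\cite{GU:19}. The idea of describing time changes of Markov processes by potential theory is pursued by Chacon~\cite{Chacon:77}. For a general Markov process, Rost~\cite{Rost:71b} determines the laws of a single stopped value (see also~\cite{FF:91}), and Definition~\ref{def:i1}(c) is a form of his condition. Shih treats Markov targets~\cite{Shih:67} and ordered sequences of marginals~\cite{Shih:90}, and Simon~\cite{Simon:99} treats pairs of L\'evy processes. On the need for extra randomness, which we use freely, see Vidmar and Warren~\cite{VW:26}. We know of no earlier characterisation of all finite time changes of a general recurrent process, or even of a planar Brownian motion.

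The proofs occupy Section~\ref{sec:p}. As in \cite{Monroe:72}, \cite{Monroe:78} and~\cite{GU:16}, we embed one random variable, then a discrete-time process, and then pass to a limit. The limit uses compactness of time changes, an idea of Monroe and of Baxter and Chacon~\cite{BC:77}. Without transience, the difficulty is to keep the total time tight as the grid is refined. We achieve this by bounding the duration of the filling scheme in terms of the classes $\cS_\alpha$, for all scales at once. In Section~\ref{sec:b} we make the criteria explicit in examples; Theorem~\ref{th:b1} settles the planar case. In Section~\ref{sec:m} we find the least mean of a time change, and we show that in Theorem~\ref{th:i1}(ii) one cannot insist on the natural filtration.

%=======
\section{Proof of Theorems~\protect\ref{th:i1} and~\protect\ref{th:i2}}
\label{sec:p}
We use two standard facts on Borel right processes.

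\smallskip
(R1) If $f$ is Borel and $\lambda$-excessive, then $f(Z)$ is a.s. right-continuous. Consequently, a right-continuous process that is Markov with semigroup $(P_t)$ in some filtration is strong Markov in the usual augmentation of that filtration. See~\cite[\S7]{Sharpe:88}.

(R2) The measurable space $\bbW$ is co-Souslin \cite[IV.19]{DM}. Hence each probability on $\bbW$ is carried by a measurable subset that is a standard Borel space, and $\bbW$-valued random variables have regular conditional laws.

\smallskip
If $f\in\cS_\alpha$, then $f+\alpha$ is $1$-excessive. Thus $f(Z_t)-\alpha t$ is a right-continuous supermartingale for every copy of~$Z$.

\subsection{The Duration of the Filling Scheme}
Let $N$ be a Borel Markov kernel on $E$ and let $\mu',\nu'$ be probabilities on~$E$. We recall the filling scheme (see~\cite{Rost:71a}). Put $\lambda_0=\mu'$, $\nu_{-1}=\nu'$ and, for $j\ge0$,
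\[
\mu_j=(\lambda_j-\nu_{j-1})^+,\qquad
\nu_j=(\nu_{j-1}-\lambda_j)^+,\qquad
\lambda_{j+1}=\mu_jN.
\]
Let $(Y_j)_{j\ge0}$ be a Markov chain with kernel $N$ and initial law~$\mu'$. Using independent uniform variables, stop it at step $j$, if it has not been stopped before, with probability $\frac{d(\lambda_j\wedge\nu_{j-1})}{d\lambda_j}(Y_j)$. Let $\rho\le\infty$ be the resulting time. By induction,
\[
\mu_j=\PP(Y_j\in\cdot\,,\rho>j),\qquad
\nu_j=\nu'-\PP(Y_\rho\in\cdot\,,\rho\le j).
\]
Both measures have mass $\PP(\rho>j)$, and $\nu_j$ decreases to a measure~$\nu_\infty$. Moreover,
\begin{equation}
\label{eq:p1}
\nu_0-\mu_0=\nu'-\mu',\qquad \nu_{j+1}-\mu_{j+1}=\nu_j-\mu_jN.
\end{equation}

Given Borel sets $C_0,\dots,C_{n-1}$, define
\begin{equation}
\label{eq:p2}
u_n=0,\qquad u_j=1_{C_j}\vee Nu_{j+1},\qquad f=u_0+\dots+u_{n-1}.
\end{equation}
Since $Nu_{j+1}\le u_j$ and $Nu_0\le1$, we have
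\begin{equation}
\label{eq:p3}
0\le f\le n,\qquad Nf\le f+1.
\end{equation}
Fix a countable algebra $\cA$ generating the Borel sets of~$E$. Let $\cT_n$ be the countable family of the functions $f$ obtained with all $C_j\in\cA$. Extremal properties of the filling scheme go back to Rost~\cite{Rost:76}, and \eqref{eq:p2} is a discrete relative of the dual functions used for his barrier in~\cite{CoxWang}.

\begin{lemma}
\label{lem:p1}
(i) For every $n\in\bbN$, $\;\EE(\rho\wedge n)\le\sup_{f\in\cT_n}(\nu'f-\mu'f)$.

(ii) Let $G=\sum_{j\ge0}N^j$, and let $q\ge0$ be Borel with $Gq$ bounded. If $\nu'G(q1_C)\le\mu'G(q1_C)$ for all $C\in\cA$, then $\nu_\infty q=0$.
\end{lemma}

\begin{proof}
The measures $\mu_j$ and $\nu_j$ are mutually singular, and $\nu_j$ decreases. So there are decreasing Borel sets $C_j$ such that $C_j$ carries $\nu_j$ and $\mu_j(C_j)=0$.

(i) Use these sets in~\eqref{eq:p2} and put $F_j=u_j+\dots+u_n$. Then $F_j=1+F_{j+1}$ on $C_j$ and $F_j=NF_{j+1}$ off~$C_j$. By~\eqref{eq:p1}, for $j<n$,
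\begin{align*}
(\nu_j-\mu_j)F_j&=\PP(\rho>j)+(\nu_j-\mu_jN)F_{j+1}\\
&=\PP(\rho>j)+(\nu_{j+1}-\mu_{j+1})F_{j+1}.
\end{align*}
Summing gives $(\nu'-\mu')f=\EE(\rho\wedge n)$. If $\tilde u_j,\tilde f$ are built from other sets $\tilde C_j$, then
$|u_j-\tilde u_j|\le1_{C_j\triangle\tilde C_j}+N|u_{j+1}-\tilde u_{j+1}|$. Hence
\[
|(\nu'-\mu')(f-\tilde f)|\le\sum_{i,j<n}(\nu'+\mu')N^i(C_j\triangle\tilde C_j),
\]
which can be made arbitrarily small with $\tilde C_j\in\cA$.

(ii) The assumed inequality compares two finite measures in $C$, so it extends to all Borel sets. Take $C=\bigcap_jC_j$ and $g=q1_C$. We have $NGg=Gg-g$ and $\mu_jg=0$. By~\eqref{eq:p1}, $(\nu_j-\mu_j)Gg$ does not depend on~$j$. As $\mu_j\le\mu'N^j$,
\[
0\ge(\nu'-\mu')Gg=(\nu_j-\mu_j)Gg\ge\nu_\infty g-\mu'N^jGg.
\]
The last term tends to $0$ as $j\to\infty$, and $C$ carries~$\nu_\infty$.
\end{proof}

%=======
\subsection{Limits of Embeddings}
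In this subsection $(\Omega',\cG,\QQ)$ is any probability space, $D$ is a countable set, and $\cG_r\subset\cG$, $r\in D$, are $\sigma$-fields. On
\[
\Omega=\Omega'\times\bbW\times[0,\infty]^D,
\]
with coordinates $(\omega',Z,(\tau_r)_{r\in D})$, put
\[
\cF^0_t=\sigma\big(Z_u,\ 1_A(t-\tau_r)^+:\ u\le t,\ r\in D,\ A\in\cG_r\big).
\]
A probability on $\Omega$ is \emph{admissible} if its first marginal is $\QQ$ and $Z$ is $(\cF^0_t)$-Markov with semigroup~$(P_t)$. In the usual augmentation $(\cF_t)$, the process $Z$ is then strong Markov, each $\tau_r$ is a stopping time, and $\cG_r\subset\cF_{\tau_r}$.

A \emph{test variable} is a product $b(\omega')\Phi(Z,\tau)$, where $b$ and $\Phi$ are bounded and measurable and $\Phi$ is continuous in $\tau\in[0,\infty]^D$.

\begin{lemma}
\label{lem:p2}
Let $\PP_m$, $m\in\bbN$, be admissible measures under which $Z_0$ has the same law~$\gamma$.

(i) There is an admissible $\PP$ such that, along a subsequence, the expectations of all test variables under $\PP_m$ converge to those under~$\PP$.

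(ii) Let $r\in D$ and let $\xi$ be an $E$-valued random variable on~$\Omega'$. Assume that either $\tau_r<\infty$ $\PP_m$-a.s. for large $m$, or $Z$ is transient. Assume also that, for large $m$,
\begin{equation}
\label{eq:p4}
\Law_{\PP_m}(\xi,Z_{\tau_r+\cdot})=\Law(Z'_0,Z'_{e_m+\cdot}),
\end{equation}
where $Z'$ has law $\PP^{\Law(\xi)}$, and the variables $e_m\ge0$ are independent of $Z'$ and tend to $0$ in probability. Then $Z_{\tau_r}=\xi$ $\PP$-a.s. on $\{\tau_r<\infty\}$. In the transient case this holds also on $\{\tau_r=\infty\}$.
\end{lemma}

\begin{proof}
(i) By (R2) we may replace $\bbW$ with a standard Borel subset of full $\PP^\gamma$-measure. Give this subset a compact metrisable topology generating its $\sigma$-field. The probabilities on the product of $\Omega'$ and a compact metric space that have first marginal $\QQ$ form a sequentially compact set for stable convergence~\cite{JM:81}. This gives $\PP$, with marginals $\QQ$ and $\PP^\gamma$, and the asserted convergence for jointly continuous~$\Phi$.

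A general $\Phi$ is a bounded measurable map from $\bbW$ to the separable Banach space $C([0,\infty]^D)$. It is therefore an $L^1(\PP^\gamma)$-limit of continuous maps. Since the law of $Z$ is fixed, the convergence extends to~$\Phi$.

By the monotone class theorem, the Markov property says that $g(Z_{t+u})-P_ug(Z_t)$, for bounded Borel $g$, is orthogonal to every product of a bounded function of $(Z_v)_{v\le t}$ and finitely many factors $1_A(t-\tau_r)^+$. These are identities for expectations of test variables, so they hold under~$\PP$.

(ii) For $\delta>0$ put
\[
\Psi_\delta=\frac{e^{-\tau_r}}\delta\int_0^\delta d(Z_{\tau_r+u},\xi)\,du,
\]
with $\Psi_\delta=0$ on $\{\tau_r=\infty\}$. Approximating $\xi$ uniformly by finitely valued variables shows that $\Psi_\delta$ is a uniform limit of finite sums of test variables. By~\eqref{eq:p4},
\[
\EE\Psi_\delta\le\lim_m\EE\,\frac1\delta\int_0^\delta d(Z'_{e_m+u},Z'_0)\,du
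=\EE\,\frac1\delta\int_0^\delta d(Z'_u,Z'_0)\,du.
\]
Let $\delta\downarrow0$. Right-continuity gives $\EE[e^{-\tau_r}d(Z_{\tau_r},\xi);\tau_r<\infty]=0$.

In the transient case, $t\mapsto\int_t^\infty q(Z_u)\,du$ is finite and continuous on $[0,\infty]$ for $\PP^\gamma$-a.e. path. Hence \eqref{eq:p4} gives, for $c>0$,
\begin{align*}
\PP(\xi\ne\partial,\tau_r=\infty)
&\le\EE\Big[e^{-c\int_{\tau_r}^\infty q(Z_u)\,du};\xi\ne\partial\Big]\\
&=\EE\Big[e^{-c\int_0^\infty q(Z'_u)\,du};Z'_0\ne\partial\Big].
\end{align*}
The last integral is positive on $\{Z'_0\ne\partial\}$, by right-continuity. Let $c\to\infty$.
\end{proof}

%=======
\subsection{Embedding of One Random Variable}
Let $\cH\subset\cG$ be a $\sigma$-field and $\kappa$ a probability kernel from $(\Omega',\cH)$ to~$E$. Let $\xi$ be an $E$-valued random variable with conditional law $\nu$ given~$\cH$. Put
\[
\Lambda_\alpha=\operatorname*{ess\,sup}_{f\in\cS_\alpha}(\nu f-\kappa f).
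\]
This variable lies in $[0,1]$ and increases with~$\alpha$. We consider two cases:
\begin{enumerate}[(A)]
\item $\Lambda_\alpha\to0$ in probability as $\alpha\downarrow0$;
\item $Z$ is transient and $\nu Ug\le\kappa Ug$ a.s. for every Borel $g$ with $0\le g\le q$.
\end{enumerate}

\begin{lemma}
\label{lem:p3}
In either case there is a kernel $K$ from $(\Omega',\cH\vee\sigma(\xi))$ to $\bbW\times[0,\infty]$ such that, under $\QQ(d\omega')K(\omega';dZ,d\theta)$:
\begin{enumerate}[(i)]
\item $\Law(Z_0|\cH)=\kappa$, and $Z$ is Markov with semigroup $(P_t)$ in the filtration generated by $\cH$, $Z$ and the process $(t-\theta)^+$;
\item $Z_\theta=\xi$ a.s., and $\theta<\infty$ a.s. in case (A);
\item $\EE(\theta\wedge a|\cH)\le a\Lambda_{1/a}$ for all $a\in\bbN$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $m\in\bbN$ and put $N=mU^m$. Start from the measure $\QQ|_\cH(d\omega')\PP^{\kappa(\omega')}(dZ)$. Add, independently, uniform variables and the points $\zeta_0<\zeta_1<\cdots$ of a Poisson process of rate $m$ on $(0,\infty)$, with $\zeta_\infty=\infty$. Given $\omega'$, the sequence $Y_j=Z_{\zeta_j}$ is a chain with kernel $N$ and initial law $\mu'=\kappa N$. Run the filling scheme with $\nu'=\nu N$ and put $\theta=\zeta_\rho$. This is measurable in $\omega'$, since Lebesgue decompositions of kernels have jointly measurable densities \cite[V.58]{DM}.

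For $f\in\cT_n$, \eqref{eq:p3} gives
\[
P_tNf-Nf=m\int_0^tP_u(Nf-f)\,du\le mt,
\]
so $Nf/n\in\cS_{m/n}$. As $\cT_n$ is countable, Lemma~\ref{lem:p1}(i) yields
\begin{equation}
\label{eq:p5}
\EE(\rho\wedge n|\cH)\le n\Lambda_{m/n}\quad\text{a.s.}
\end{equation}
In case (A), dividing by $n$ and letting $n\to\infty$ gives $\rho<\infty$ a.s. In case (B), Lemma~\ref{lem:p1}(ii) applies for a.e. $\omega'$, because $NG=mU$. So $\nu_\infty$ is carried by $\{\partial\}$, while $Z_\infty=\partial$. In both cases $\Law(Z_\theta|\cH)=\nu N$.

Take $n=ma$. We have $\theta\wedge a\le\zeta_{\rho\wedge n}+(a-\zeta_n)^+$. Wald's identity and \eqref{eq:p5} give
\begin{equation}
\label{eq:p6}
\EE(\theta\wedge a|\cH)\le a\Lambda_{1/a}+\frac1m+\EE(a-\zeta_{ma})^+,
\end{equation}
and the last two terms vanish as $m\to\infty$.

From $\omega'$, $Z_\theta$ and one more uniform variable, construct $\xi'$ so that $(\xi',Z_\theta)$ has conditional law $\nu(dx)N(x,dy)$ given~$\cH$. Let $K_m(\omega',x;\cdot)$ be a conditional law of $(Z,\theta)$ given $(\omega',\xi')$. On $(\Omega',\cH\vee\sigma(\xi))\times\bbW\times[0,\infty]$ put
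\[
\PP_m=\QQ(d\omega')K_m(\omega',\xi(\omega');dZ,d\theta).
\]
The variables $\xi$ and $\xi'$ have the same conditional law given $\cH$, so this simply replaces $\xi'$ with~$\xi$.

The measures $\PP_m$ are admissible if we take $D=\{0,1\}$, $\tau_0=0$, $\tau_1=\theta$, and both $\sigma$-fields equal to~$\cH$. By the strong Markov property at $\theta$, they satisfy \eqref{eq:p4} with $r=1$ and $e_m$ exponential of rate~$m$. The limit provided by Lemma~\ref{lem:p2} satisfies (i) and~(ii), and (iii) follows from~\eqref{eq:p6}. Here the finiteness of $\theta$ in case (A) follows from~(iii). Disintegrating the limit gives~$K$.
\end{proof}

%=======
\subsection{Embedding of a Discrete-Time Process}
We return to~$X$. Put
\begin{align}
\label{eq:p7}
\Lambda_\alpha(r,s)&=\operatorname*{ess\,sup}_{f\in\cS_\alpha}\EE\big(f(X_s)-f(X_r)\big|\cG_r\big),\qquad 0\le r<s,\\
\notag
\Lambda_\alpha(0-,0)&=\sup_{f\in\cS_\alpha}\big(\EE f(X_0)-\mu f\big).
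\end{align}
For a grid $0=s_0<\dots<s_n$ we write $s_{-1}=0-$, and we let $\cG_{0-}$ be trivial. From now on, case (A) means that all the variables in \eqref{eq:p7}, including $\Lambda_\alpha(0-,0)$, tend to $0$ in probability as $\alpha\downarrow0$. Case (B) means that $Z$ is transient and condition (c) of Theorem~\ref{th:i2} holds.

\begin{lemma}
\label{lem:p4}
In either case, an extension of $\Omega'$ carries a process $Z$ with initial law $\mu$ and variables $\theta_0,\dots,\theta_n\in[0,\infty]$, finite in case (A), such that, with $\tau_k=\theta_0+\dots+\theta_k$:
\begin{enumerate}[(i)]
\item the law of $(\omega',Z,(\tau_k))$ is admissible for the $\sigma$-fields $\cG_{s_k}$;
\item given $X_{s_k}$, the process $Z_{\tau_k+\cdot}$ has law $\PP^{X_{s_k}}$;
\item $\EE(\theta_k\wedge a|\cG_{s_{k-1}})\le a\Lambda_{1/a}(s_{k-1},s_k)$ for all $a\in\bbN$;
\item $(\tau_0,\dots,\tau_k,Z_{\cdot\wedge\tau_k})$ is conditionally independent of $\cG$ given~$\cG_{s_k}$.
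\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le k\le n$, apply Lemma~\ref{lem:p3} with $\cH=\cG_{s_{k-1}}$ and $\xi=X_{s_k}$. Take $\kappa=\mu$ for $k=0$ and $\kappa=\delta_{X_{s_{k-1}}}$ otherwise. We obtain $\cG_{s_k}$-measurable kernels~$K_k$. Let also $K_{n+1}=\PP^{X_{s_n}}\otimes\delta_\infty$. Given $\omega'$, draw independent pairs $(w^k,\theta_k)$ from $K_k(\omega';\cdot)$, $0\le k\le n+1$. Then (iii) holds, and a.s.
\[
w^k_{\theta_k}=X_{s_k}=w^{k+1}_0,\qquad k\le n.
\]
If $\theta_k=\infty$ for some $k\le n$, then $X_{s_k}=\partial$, and all later paths are identically~$\partial$.

Let $Z^k$ be the path that follows $w^k$ for time $\theta_k$, then $w^{k+1}$ for time $\theta_{k+1}$, and so on. Put $Z=Z^0$. Then $Z_{\tau_k+\cdot}=Z^{k+1}$ a.s., including on $\{\tau_k=\infty\}$. The object in (iv) is a.s. a function of the pairs with indices at most $k$, which proves~(iv).

Put $\cR_k=\cG_{s_k}\vee\sigma(w^i,\theta_i:i\le k)$, with $\cR_{-1}$ trivial. The kernels $K_i$, $i<k$, are $\cG_{s_{k-1}}$-measurable. Hence $(w^k,\theta_k)$ is conditionally independent of $\cR_{k-1}$ given $\cG_{s_{k-1}}$. The Markov property of $w^k$ in Lemma~\ref{lem:p3}(i) therefore persists with $\cR_{k-1}$ in place of~$\cH$. We claim that
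\begin{equation}
\label{eq:p8}
\Law(Z^k,\theta_k|\cR_{k-1})=\Law(w^k,\theta_k|\cR_{k-1}).
\end{equation}
This is trivial for $k=n+1$. If it holds for $k+1$, then, given $\cR_k$, the path $Z^{k+1}$ has law $\PP^x$ with $x=X_{s_k}=w^k_{\theta_k}$. By the strong Markov property of $w^k$ at $\theta_k$, replacing $w^k_{\theta_k+\cdot}$ with $Z^{k+1}$ leaves the conditional law of $(w^k,\theta_k)$ given $\cR_{k-1}$ unchanged. This proves \eqref{eq:p8} by backward induction, and also~(ii).

It remains to check the Markov property of $Z$ at a time~$t$. We do so on each event $\Gamma=\{\tau_{k-1}\le t<\tau_k\}$, $0\le k\le n+1$, where $\tau_{-1}=0$ and $\tau_{n+1}=\infty$. By \eqref{eq:p8} and (R1), $Z^k$ is strong Markov in the augmented filtration $(\cK_u)$ generated by $\cR_{k-1}$, $Z^k$ and $(u-\theta_k)^+$. The variable $v=(t-\tau_{k-1})^+$ is $\cK_0$-measurable, and $\Gamma\in\cK_v$. On $\Gamma$, the generator $1_A(t-\tau_i)^+$, $A\in\cG_{s_i}$, vanishes if $i\ge k$; it is $\cR_{k-1}$-measurable if $i<k$. Also on $\Gamma$, the path $(Z_u)_{u\le t}$ is determined by $\cR_{k-1}$ and $(Z^k_u)_{u\le v}$, and $Z_{t+\cdot}=Z^k_{v+\cdot}$. The strong Markov property of $Z^k$ at $v$ now gives~(i).
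\end{proof}

%=======
\subsection{Passage to Continuous Time}
\label{par:ct}
We prove sufficiency in Theorem~\ref{th:i1}(i) together with the implication (c)$\Rightarrow$(a) in Theorem~\ref{th:i2}.

\smallskip
\emph{Step 1: an estimate.} Let $X$ be a $Z$-semimartingale, and fix $s,\eps>0$. Choose $a\in\bbN$ so that $\alpha=1/a$ satisfies
\[
\QQ(A^\alpha_s\ge\eps)<\eps,\qquad\Lambda_\alpha(0-,0)\le\eps.
\]
The first time $A^\alpha$ reaches $[\eps,\infty)$ is positive and predictable. From an announcing sequence we get a stopping time $\sigma$ with $A^\alpha_\sigma\le\eps$ and $\QQ(\sigma\le s)<\eps$. For $f\in\cS_\alpha$, the process $f(X)-A^\alpha$ stopped at $\sigma$ is bounded, hence a supermartingale. Since $0\le f\le1$, it follows that, for $r<r'$,
\[
1_{\{\sigma>r\}}\Lambda_\alpha(r,r')\le
\EE\big(A^\alpha_{r'\wedge\sigma}-A^\alpha_{r\wedge\sigma}+1_{\{r<\sigma\le r'\}}\big|\cG_r\big).
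\]
Thus, for every grid $0=s_0<\dots<s_n=s$,
\begin{equation}
\label{eq:p9}
\sum_{k=1}^n\EE\big[\Lambda_\alpha(s_{k-1},s_k);\sigma>s_{k-1}\big]\le2\eps.
\end{equation}
In particular $\EE\Lambda_\alpha(r,s)\le3\eps$ for $r<s$, so we are in case~(A).

\smallskip
\emph{Step 2: the limit.} Suppose that we are in case (A) or (B), and let $D$ be the set of nonnegative dyadic rationals. Apply Lemma~\ref{lem:p4} to the grid $\{k2^{-m}:0\le k\le m2^m\}$. For $r\in D$, let $\tau_r$ now denote the stopping time attached to the first grid point not less than $r$, with $\tau_r=\infty$ if $r>m$. This defines admissible measures $\PP_m$ for $(\cG_r)_{r\in D}$. Each $r\in D$ belongs to the grid for large $m$, and then \eqref{eq:p4} holds with $\xi=X_r$ and $e_m=0$.

Let $\PP$ be a limit given by Lemma~\ref{lem:p2}. Under $\PP$, the map $r\mapsto\tau_r$ is a.s. nondecreasing, since this is a closed condition.

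If $X$ is a $Z$-semimartingale, take $s\in D$ in Step~1. By Lemma~\ref{lem:p4}(iii) and~\eqref{eq:p9}, for large $m$,
\[
\PP_m(\tau_s>a)\le\QQ(\sigma\le s)+\frac{\EE(\theta_0\wedge a)}a
+\sum_{k=1}^{2^ms}\frac{\EE[\theta_k\wedge a;\sigma>s_{k-1}]}a\le4\eps.
\]
Hence $\PP(\tau_s>a)\le4\eps$. So all $\tau_r$ are $\PP$-a.s. finite.

In the setting of either theorem, Lemma~\ref{lem:p2}(ii) now gives $Z_{\tau_r}=X_r$ for all $r\in D$, $\PP$-a.s.

\smallskip
\emph{Step 3: the representation.} Put $T_s=\inf\{\tau_r:r\in D,\ r>s\}$. This is a time change of the augmented filtration $(\cF_t)$, and $\cG_s\subset\bigcap_{r>s}\cF_{\tau_r}=\cF_{T_s}$. If $T_s<\infty$, the right-continuity of $Z$ and $X$ gives $Z_{T_s}=X_s$. If $T_s=\infty$, then $X_r=\partial$ for all dyadic $r>s$, so $X_s=\partial=Z_{T_s}$. Thus Definition~\ref{def:i2}(a) holds.

For (b), fix $r\in D$. Let $\Phi$ be a bounded continuous function of finitely many of the variables
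\begin{equation}
\label{eq:p10}
\tau_{r'}\quad(r'\in D,\ r'\le r),\qquad
\int_0^{t\wedge\tau_r}g(Z_u)\,du\quad(t\ge0,\ g\in C_b(E)).
\end{equation}
For bounded $\cG$-measurable $b$, the test variable $(b-\EE(b|\cG_r))\Phi$ has mean zero under $\PP_m$ for large $m$, by Lemma~\ref{lem:p4}(iv). So it has mean zero under~$\PP$. Hence the variables \eqref{eq:p10} are conditionally independent of $\cG$ given~$\cG_r$.

For $s<r$, these variables and $X_s$ determine $(T_{s'})_{s'\le s}$ and $Z_{\cdot\wedge T_s}$. If $\Psi$ is a bounded function of the latter pair, then $\EE(\Psi|\cG)$ is therefore $\cG_r$-measurable for every dyadic $r>s$. So it is $\cG_s$-measurable, which is~(b).

%=======
\subsection{Necessity}
In Theorem~\ref{th:i2}, (a)$\Rightarrow$(b) is optional sampling for the nonnegative supermartingale $f(Z)$, closed by $f(\partial)=0$. The implication (b)$\Rightarrow$(c) is clear. The last assertion follows because (b) passes to the natural filtration, where it depends only on the law of~$X$.

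Now let $X$ have a finite representation. For $f\in\cS_\alpha$ and $n\in\bbN$,
\[
\EE f(X_0)\le\EE f(Z_{T_0\wedge n})+\PP(T_0>n)\le\mu f+\alpha n+\PP(T_0>n),
\]
which gives Definition~\ref{def:i1}(c).

Let $(\cH_s)$ be the usual augmentation of $\cG_s\vee\sigma((T_r)_{r\le s},Z_{\cdot\wedge T_s})$. Then $\cH_s\subset\cF_{T_s}$. By Definition~\ref{def:i2}(b), every $(\cG_s)$-martingale is an $(\cH_s)$-martingale. Fix $\alpha$ and put
\[
\sigma_n=\inf\{s:T_s\ge n\},\qquad C^n_s=\alpha(T_s\wedge n)+1_{\{T_s\ge n\}}.
\]
We have $\{\sigma_n\le s\}=\{T_s\ge n\}$ and $\sigma_n\uparrow\infty$. For $f\in\cS_\alpha$,
\begin{align*}
f(X_{s\wedge\sigma_n})-C^n_s
={}&\big[f(Z_{T_s\wedge n})-\alpha(T_s\wedge n)\big]\\
&+1_{\{\sigma_n\le s\}}\big[f(X_{\sigma_n})-f(Z_n)-1\big].
\end{align*}
The first term is an $(\cH_s)$-supermartingale by optional sampling. The second is adapted and nonincreasing. So $f(X)$ is a bounded $(\cH_s)$-semimartingale and, by Stricker's theorem, a $(\cG_s)$-semimartingale.

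Let $V^f$ be the predictable finite variation part of $f(X)$ in $(\cG_s)$. It is also its predictable part in $(\cH_s)$. If $\tilde C^n$ is the $(\cH_s)$-compensator of $C^n-C^n_0$, we get
\begin{equation}
\label{eq:p11}
dV^f\le d\tilde C^n\quad\text{on }(0,\sigma_n],\qquad f\in\cS_\alpha.
\end{equation}
For a finite set $F\subset\cS_\alpha$, let $dA^F$ be the least nonnegative measure dominating all $dV^f$, $f\in F$. The process $A^F$ is $(\cG_s)$-predictable, as one sees by taking predictable densities with respect to $\sum_{f\in F}|dV^f|$. By~\eqref{eq:p11},
\begin{equation}
\label{eq:p12}
\EE A^F_{s\wedge\sigma_n}\le\alpha n+\PP(T_s\ge n).
\end{equation}

Choose increasing finite sets $F_j$ with $\EE A^{F_j}_{\sigma_n}\uparrow\sup_F\EE A^F_{\sigma_n}\le\alpha n+1$ for every~$n$. The measures $dA^{F_j}$ increase to $dA^\alpha$, where $A^\alpha$ is a finite $(\cG_s)$-predictable increasing process that satisfies~\eqref{eq:p12}. For $f\in\cS_\alpha$ we have $\EE\big(A^{F_j\cup\{f\}}_{\sigma_n}-A^{F_j}_{\sigma_n}\big)\to0$. Hence $dV^f\le dA^\alpha$, which is Definition~\ref{def:i1}(a). Finally,
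\[
\PP(A^\alpha_s>\eps)\le\PP(T_s\ge n)+\eps^{-1}\big(\alpha n+\PP(T_s\ge n)\big).
\]
Letting $\alpha\downarrow0$ and then $n\to\infty$ gives Definition~\ref{def:i1}(b). Both theorems are proved.\qed

%=======
\section{Embedding in Brownian Motions and Related Processes}
\label{sec:b}
\subsection{Transient Examples}

\begin{example}[Geometric Brownian motion]
\label{ex:b1}
Let $Z_t=e^{B_t-t/2}$, $E=[0,\infty)$ and $\partial=0$. On $(0,\infty)$ we have $U(x,dy)=2(x\wedge y)y^{-2}\,dy$, so $Z$ is transient with $q(x)=x\wedge x^{-1}$. Every $Ug$ with $0\le g\le q$ is concave and nondecreasing. By Jensen's inequality, a nonnegative supermartingale with $\EE X_0\le1$ satisfies condition (c) of Theorem~\ref{th:i2}, and so has a representation. The converse follows from (b) with $f(x)=x\wedge n$. This contains \cite[Theorem~1.1]{GU:16}.
\end{example}

More generally, let $Z$ be transient with $U(x,dy)=u(x,y)\,m(dy)$ on $E\setminus\{\partial\}$. Here $m$ is $\sigma$-finite, $u$ is Borel, and each $u(\cdot,y)$ is excessive and vanishes at~$\partial$. By monotone convergence and Fubini's theorem, it is then necessary and sufficient to check \eqref{eq:i1} for the functions $u(\cdot,y)\wedge n$. For the isotropic $\beta$-stable process in $\bbR^d$, $\beta<d$, these are, up to constants, the functions $|x-y|^{\beta-d}\wedge n$.

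%=======
\subsection{Linear Brownian Motion}
Let $Z$ be a Brownian motion in $\bbR^d$ started at~$0$. Then it suffices to check Definition~\ref{def:i1} for smooth $f\in\cS_\alpha$, and these satisfy $\frac12\nabla^2f\le\alpha$. Indeed, for any $f\in\cS_\alpha$, the function $P_\eps f$ is a smooth member of $\cS_\alpha$, and $P_\eps f-\alpha\eps\uparrow f$ as $\eps\downarrow0$. After localising so that $A^\alpha$ is bounded, we use the fact that a bounded increasing limit of right-continuous supermartingales is a right-continuous supermartingale \cite[VI.18]{DM}.

\begin{proposition}
\label{prop:b1}
For $d=1$, every semimartingale is a $Z$-semimartingale, and hence has a finite representation.
\end{proposition}

\begin{proof}
Let $0\le f\le1$ and $f''\le2\alpha$. Then $0\le f(x+h)\le f(x)+f'(x)h+\alpha h^2$ for all $h$, so $|f'|\le2\sqrt\alpha$. Write $X=X_0+M+V+J$. Here $J$ is the sum of the jumps of modulus greater than one, $M$ is a local martingale, and $V$ is predictable of finite variation. By It\^o's formula, the increments of $f(X)-\int f'(X_-)\,dM$ are at most those of
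\[
2\sqrt\alpha\,\Var(V)+\alpha[M+V]+\sum_{r\le\cdot}\big(2\sqrt\alpha\,|\Delta J_r|\wedge1\big).
\]
This process is locally integrable and decreases to $0$ with~$\alpha$. Its compensator $A^\alpha$ satisfies Definition~\ref{def:i1}(a), and also (b), by localisation and dominated convergence. Finally, $\EE f(X_0)-f(0)\le\EE(2\sqrt\alpha\,|X_0|\wedge1)\to0$.
\end{proof}

This is the hard half of Monroe's theorem~\cite{Monroe:78}, in pathwise form.

%=======
\subsection{Planar Brownian Motion}
In the plane, the martingale part must respect subharmonic functions, and the finite variation part reduces to isolated jumps that avoid polar sets. For the role of polar sets in embedding a single law, see~\cite{FF:91}.

\begin{theorem}
\label{th:b1}
A right-continuous process $X$ in $\bbR^2$ with $X_0=0$ is equivalent to a finite time change of a planar Brownian motion started at $0$ if and only if it is equivalent to a sum $Y+J$ of adapted processes on some filtered space, where:
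\begin{enumerate}[(a)]
\item $Y$ is c\`adl\`ag with bounded jumps, $Y_0=0$, and $u(Y)$ is a local submartingale for every smooth subharmonic function $u$ on~$\bbR^2$;
\item $J=\sum_{n\ge1}\xi_n1_{[\sigma_n,\infty)}$, where the $\sigma_n$ are positive stopping times, strictly increasing while finite and tending to~$\infty$;
\item a.s. on $\{\sigma_n<\infty\}$, the conditional law $\pi_n$ of $\xi_n$ given
$\cH_n=\cG_{\sigma_n-}\vee\sigma(\Delta Y_{\sigma_n})$ charges no polar subset of $\bbR^2\setminus\{0\}$.
\end{enumerate}
\end{theorem}

We put $\xi_n=\Delta Y_{\sigma_n}=0$ on $\{\sigma_n=\infty\}$.

\begin{proof}
\emph{Sufficiency.} For a probability $\pi$ on $\bbR^2$, let $\ell_\alpha(\pi)\in[0,1]$ be the supremum of $\pi f-f(0)$ over smooth $f\in\cS_\alpha$. It is lower semicontinuous in~$\pi$. We first show that
\begin{equation}
\label{eq:b1}
\lim_{\alpha\downarrow0}\ell_\alpha(\pi)=0
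\quad\text{if $\pi$ charges no polar subset of }\bbR^2\setminus\{0\}.
\end{equation}
Otherwise there are $\alpha_j\downarrow0$ and smooth $f_j\in\cS_{\alpha_j}$ with $\pi f_j-f_j(0)\ge\eps>0$. Replacing $f_j$ with a convex combination of $f_j,f_{j+1},\dots$, we may assume that $f_j$ converges $(\pi+\delta_0)$-a.e. The functions $u_j=\alpha_j|x|^2/2-f_j$ are subharmonic and locally uniformly bounded. By the Brelot--Cartan theorem \cite[\S3.4]{Ransford:95}, the upper semicontinuous regularisation $u^*$ of $u=\limsup u_j$ is subharmonic and equals $u$ off a polar set. Being bounded on $\bbR^2$, it is a constant~$-c$. So $\lim f_j(0)\ge c$, while $\lim f_j=c$ $\pi$-a.e. on $\bbR^2\setminus\{0\}$. Hence $\lim(\pi f_j-f_j(0))\le0$, a contradiction.

Let $X=Y+J$ and let $f\in\cS_\alpha$ be smooth. By (a), $Y$ is a locally bounded local martingale. Let $\langle Y\rangle$ be the compensator of~$|Y|^2$. For each $y$, the function $\alpha|x|^2/2-f(x+y)$ is subharmonic. Therefore $f(Y+y)-\frac\alpha2\langle Y\rangle$ is a local supermartingale. Any stopping time that makes $\langle Y\rangle$ bounded reduces it, whatever $y$ is.

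Between $\sigma_n$ and $\sigma_{n+1}$, with $\sigma_0=0$, we may substitute $y=J_{\sigma_n}$, by approximating $J_{\sigma_n}$ with discrete $\cG_{\sigma_n}$-measurable variables. Summing over $n$, we find that
\[
f(X)-\frac\alpha2\langle Y\rangle-\sum_n\beta_n1_{[\sigma_n,\infty)},
\qquad\beta_n=f(X_{\sigma_n})-f(X_{\sigma_n}-\xi_n),
\]
is a local supermartingale. On $\{\sigma_n<\infty\}$, the point $X_{\sigma_n}-\xi_n=X_{\sigma_n-}+\Delta Y_{\sigma_n}$ is $\cH_n$-measurable. By translation invariance, $\EE(\beta_n|\cH_n)\le\ell_\alpha(\pi_n)$ there. Since $\cG_{\sigma_n-}\subset\cH_n\subset\cG_{\sigma_n}$, the process $(\beta_n-\ell_\alpha(\pi_n))1_{[\sigma_n,\infty)}$ is a supermartingale.

Let $A^\alpha$ be $\frac\alpha2\langle Y\rangle$ plus the compensator of $\sum_n\ell_\alpha(\pi_n)1_{[\sigma_n,\infty)}$. Then Definition~\ref{def:i1}(a) holds. At time $\sigma_n$ this compensator has mean at most $\sum_{i\le n}\EE\ell_\alpha(\pi_i)$, which tends to $0$ by~\eqref{eq:b1}. This gives Definition~\ref{def:i1}(b), and Definition~\ref{def:i1}(c) is trivial. Theorem~\ref{th:i1} applies.

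\smallskip
\emph{Necessity.} Let $X_s=Z_{T_s}$ and $\cG_s=\cF_{T_s}$. As $Z$ does not return to $0$, we have $T_0=0$. Starting from $\eta_0=\sigma_0=0$, define
\begin{gather*}
\rho_n=\inf\{t\ge\eta_{n-1}:|Z_t-Z_{\eta_{n-1}}|=1\},\\
\sigma_n=\inf\{s:T_s\ge\rho_n\},\qquad\eta_n=T_{\sigma_n},
\end{gather*}
with $\eta_n=\infty$ if $\sigma_n=\infty$. We have
\[
\{\sigma_n\le s\}=\{T_s\ge\rho_n\},\qquad
\{\eta_n<t\}=\bigcup_{r\text{ rational}}\{\sigma_n\le r,\ T_r<t\}.
\]
So $\sigma_n$ is a $(\cG_s)$-stopping time, and $\rho_n,\eta_n$ are $(\cF_t)$-stopping times. The $\sigma_n$ increase strictly while finite, because $\eta_{n-1}<\rho_n$. They tend to $\infty$, because $\rho_n\to\infty$ and $T$ is finite. Put
\[
M=\int\sum_n1_{(\eta_{n-1},\rho_n]}\,dZ,\qquad Y_s=M_{T_s},\qquad\xi_n=Z_{\eta_n}-Z_{\rho_n}.
\]
Then $J=X-Y$ has the form (b), and $|\Delta Y|\le2$. We have $|M_{t\wedge\rho_n}|\le n$ and $Y_{s\wedge\sigma_n}=M_{T_s\wedge\rho_n}$. It\^o's formula and optional sampling give~(a).

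The $\sigma$-field $\cG_{\sigma_n-}$ is generated by $\cF_0$ and the sets $A\cap\{T_s<\rho_n\}$ with $A\in\cF_{T_s}$, all of which lie in $\cF_{\rho_n}$. Also $Y_{\sigma_n}=M_{\rho_n}$ on $\{\sigma_n<\infty\}$. Hence $\cH_n\subset\cF_{\rho_n}$. On $\{\sigma_n<\infty\}$ and conditionally on $\cH_n$, the process $Z_{\rho_n+\cdot}-Z_{\rho_n}$ is thus a Brownian motion whose range contains~$\xi_n$. This proves~(c).
\end{proof}

\begin{remark}
\label{rem:b1}
If $Y+J$ is continuous, then $\xi_n=-\Delta Y_{\sigma_n}$ is $\cH_n$-measurable. Points are polar, so $\xi_n=0$. Thus the continuous time changes of a planar Brownian motion that start at $0$ are conformal local martingales. In particular, a planar Brownian motion with nonzero drift is not one of them. So, unlike on the line, embeddability is not preserved by a locally equivalent change of measure.
\end{remark}

%=======
\section{Least Mean Time and the Role of the Filtration}
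\label{sec:m}
Again $Z$ is any Borel right process. With the notation~\eqref{eq:p7}, put
\[
v(s)=\sup\frac1\alpha\sum_{k=0}^n\EE\Lambda_\alpha(s_{k-1},s_k),
\]
where the supremum is over all $\alpha>0$ and all grids $0=s_0<\dots<s_n=s$.

\begin{theorem}
\label{th:m1}
(i) Every finite representation of $X$ satisfies $\EE T_s\ge v(s)$ for all~$s$. If $(\cG_s)$ is the natural filtration of $X$, the same holds for every finite time change such that $(Z_{T_s})$ is equivalent to~$X$.

(ii) If $v(s)<\infty$ for all $s$, then $X$ has a representation with $\EE T_s=v(s)$ for all $s$ simultaneously.
\end{theorem}

\begin{proof}
(i) We may assume that $\EE T_s<\infty$. Optional sampling for $f(Z_t)-\alpha t$, $f\in\cS_\alpha$, gives, for $r<r'\le s$,
\begin{equation}
\label{eq:m1}
\Lambda_\alpha(0-,0)\le\alpha\EE T_0,\qquad
\Lambda_\alpha(r,r')\le\alpha\EE(T_{r'}-T_r|\cG_r).
\end{equation}
Summing over a grid proves the first claim. Only Definition~\ref{def:i2}(a) was used. The second claim follows, since for the natural filtration $v$ depends only on the law of~$X$.

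(ii) We have $\EE\Lambda_\alpha(r,s)\le\alpha v(s)$ and $\Lambda_\alpha(0-,0)\le\alpha v(0)$, so we are in case~(A). In Step~2 of Section~\ref{par:ct}, Lemma~\ref{lem:p4}(iii) shows that $\tau_r\wedge a$ has mean at most $v(r)$ under $\PP_m$, for large~$m$. Hence $\EE\tau_r\le v(r)$ under~$\PP$. In particular $\tau_r$ is finite, and Steps 2 and~3 give a representation with $\EE T_s\le v(r)$ for all dyadic $r>s$.

The function $(r,r')\mapsto\EE\Lambda_\alpha(r,r')$ is subadditive over adjacent intervals. Inserting $s$ into a grid of $[0,r]$ and using~\eqref{eq:m1}, we obtain $v(r)\le v(s)+\EE(T_r-T_s)$. Let $r\downarrow s$. Dominated convergence gives $\EE T_s\le v(s)$.
\end{proof}

For a linear Brownian motion, embeddability in law can be decided in the natural filtration of $X$, by Stricker's theorem. The same is true in Theorem~\ref{th:i2} and, by Theorem~\ref{th:m1}, for time changes with finite means. It is false in general, even for a compact countable state space.

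\begin{example}[The natural filtration does not suffice]
\label{ex:m1}
Let $E$ be the compactification of $\bbN\times\{0,1\}$ by one point~$*$. The process $Z$ starts at $*$, waits an exponential time of mean $1$, and jumps to $(1,i)$. From $(k,i)$ it jumps to $(k+1,i')$ after an exponential time of mean~$2^{-k}$. The second coordinates are independent fair coins. When the jumps accumulate, $Z$ is at $*$ and starts afresh.

Let $c_k\in\{0,1\}$ be independent with $\QQ(c_k=1)=\frac12+p_k$, where $p_k=\frac1{4k}$. Put $s_k=1-2^{-k}$. Let $X_s=(k,c_k)$ on $[s_k,s_{k+1})$ for $k\ge1$, and $X_s=*$ otherwise.

\smallskip
\emph{The process $X$ is not a $Z$-semimartingale in its natural filtration.} Let $h_k(x)$ be the mean entrance time of $Z$ into $(k,1)$ from~$x$. This function is continuous, $h_k\le5$, and $P_th_k\ge h_k-t$. Hence $f=\alpha(5-h_k)\in\cS_\alpha$ for $\alpha\le1/5$. For $k\ge2$ we have $h_k(k,0)\ge1$ and $h_k(k-1,i)\ge\frac12h_k(k,0)$. Therefore
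\[
\EE\big(f(X_{s_k})-f(X_{s_k-})\big|\cG_{s_k-}\big)\ge\alpha p_kh_k(k,0)\ge\alpha p_k.
\]
Definition~\ref{def:i1}(a) would force $\Delta A^\alpha_{s_k}\ge\alpha p_k$ for all $k\ge2$, and so $A^\alpha_1=\infty$.

\smallskip
\emph{Nevertheless, $X$ is equivalent to a finite time change of~$Z$.} Let
\[
M_k(c)=\prod_{j\le k}\big(1+2p_j(2c_j-1)\big)
\]
be the density of $(c_1,\dots,c_k)$ with respect to fair coin tossing. We construct a copy of $(c_k)$, marks $R_k\in(0,M_k)$ and stopping times~$\tau_k$, using auxiliary uniform variables independent of~$Z$. Start with $\tau_0=0$ and $R_0$ uniform on $(0,1)$. Given $c=(c_1,\dots,c_k)$, $R_k$ and $\tau_k$, let $(k+1,i)$ be the next state of $Z$ after~$\tau_k$.
\begin{itemize}
\item If $R_k<M_{k+1}(c,i)$, put $c_{k+1}=i$ and $R_{k+1}=R_k$.
\item Otherwise, necessarily $i=0$. Put $c_{k+1}=1$ and draw $R_{k+1}$ uniformly from $(M_k(c),M_{k+1}(c,1))$. Call this a rejection.
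\end{itemize}
In both cases let $\tau_{k+1}$ be the first visit to $(k+1,c_{k+1})$ after $\tau_k$, which is a.s. finite.

We have $M_k(c)-M_{k+1}(c,0)=M_{k+1}(c,1)-M_k(c)$. By induction, $(c_1,\dots,c_k,R_k)$ has density $2^{-k}1_{\{0<r<M_k(c)\}}$ with respect to counting measure times Lebesgue measure. So $(c_k)$ has the required law. Moreover, the probability of no rejection after step $k$ equals the mean of $\inf_{j\ge k}M_j$ under fair coin tossing. This tends to $1$, because $\sum p_k^2<\infty$ makes $M$ an $L^2$-bounded martingale of mean one.

Thus there are a.s. finitely many rejections. Consequently $\tau_\infty=\lim\tau_k$ is finite and $Z_{\tau_\infty}=*$. It remains to put $T_s=\tau_k$ on $[s_k,s_{k+1})$, $k\ge0$, and $T_s=\tau_\infty$ for $s\ge1$.
\end{example}

%=======
\end{document}
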